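\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand*\rd{\mathop{}\!\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ha}{{\hat a}}
\newcommand{\hb}{{\hat b}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Occ}{Occ}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Width of the dominance lattice]{The width of the dominance lattice}
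\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic size of the largest antichain in the dominance order on partitions of $n$. It is $C_*n^{-5/4}p(n)$, where $p(n)$ is the number of partitions and $C_*=1.1977\ldots$ is explicit. We also find the asymptotic size of the largest union of $k$ antichains, uniformly in $k$, and we show that all nearly largest antichains cut the lattice in the same place. The proofs treat a partition as an ideal gas in a gravitational field and remove the energy constraint with the local central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

The length of the longest chain in the dominance order on partitions of $n$ has been known since 1986. The size of the largest antichain, called the width, does not seem to have been determined even up to a constant factor. The order is a basic one. It describes the closures of nilpotent conjugacy classes of matrices and the positivity of Kostka numbers. But it is not graded for $n\geq 7$, so there is no middle rank to serve as a candidate, as there is in Sperner's theorem. We will give an asymptotic formula for the width, including the constant.

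We will think of the parts of a partition as the heights of identical particles in a constant gravitational field. A partition of $n$ is then a state of an ideal gas with potential energy $n$. In their proof of Archimedes' principle, Burdzy and Ma\l{}ecki \cite[Sects.~5--6]{BM} measured a surface of constant energy by giving the particles independent exponential heights, matching the mean energy, and paying for the exact constraint with the local central limit theorem. We will use the same scheme to measure antichains. Our particles are indistinguishable, so the independent variables will be the occupation numbers of the heights.

For the lower bound we will exhibit a monotone integer-valued statistic with small variance, and take one of its level sets. The upper bound has to apply to antichains with no structure, and it is the main part of the paper. We will let pairs of particles collide so that the lower one always loses energy to the higher one. A collision moves the partition up in the order. We will subdivide every collision into a chain of nearly the greatest possible length. These chains cover the lattice almost evenly, while their initial and final points cancel, up to a Gaussian term. An antichain meets each chain at most once, and the resulting bound matches the lower one.

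\subsection{Literature review}

The lattice structure of the dominance order was described by Brylawski \cite{Bry}. Greene and Kleitman \cite{GK} found the longest chains. Early \cite{Early} studied the largest unions of chains and of antichains. His bounds place the width between a multiple of $n^{-3/2}p(n)$ and $p(n)$. Recently Kopitzke, Phillippi and Scheiderer \cite{KPS} sliced the lattice into antichains using weighted sums of the parts, and estimated the variances of these sums. The sum $\sum i\lambda_i$ has standard deviation of order $n^{5/4}$, so Chebyshev's inequality gives antichains of size at least $c\,n^{-5/4}p(n)$. Thus only the constant in our lower bound is new. We know of no earlier upper bound of this order. The probability that two random partitions are comparable, a different quantity, was studied in \cite{Pit99,MMM}.

Several of our tools come from elsewhere. For partitions, the representation by conditioned independent variables is due to Fristedt \cite{Fri}; see \cite{Ver} for the limit shape and \cite{Pit97} for Gaussian fluctuations. Counting the chains through an antichain is Lubell's method \cite{Lub}. The principle that a monotone statistic of least variance determines the width goes back to Alekseev's theorem on high powers of a fixed poset; see \cite{Eng}. For set partitions ordered by refinement, the order of magnitude of the width was found in \cite{CH,Can}. The two kinds of steps in our chains are those of \cite{GK}, and they are also the moves of the sand pile model \cite{GoK}. The collision weights are those of Uehling and Uhlenbeck \cite{UU} for a Bose gas.

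\subsection{Limitations of the results}

(i) We do not give a rate of convergence.

(ii) We do not identify a largest antichain for a given $n$. Our antichains are optimal up to a factor $1+o(1)$.

\subsection{Organization of the paper}

Section \ref{s:main} contains the definitions and the theorems. Independent variables are introduced in Section \ref{s:llt}, and the lower bound is proved in Section \ref{s:level}. Long chains are built locally in Section \ref{s:window} and assembled in Section \ref{s:coll}. The asymptotic formulas are derived in Section \ref{s:width}. Section \ref{s:loc} deals with nearly largest antichains.

\section{Model and main results}\label{s:main}

Let $\cP_n$ be the set of partitions $\lambda=(\lambda_1\geq\lambda_2\geq\dots)$ of $n$, and let $p(n)=|\cP_n|$. We identify $\lambda$ with its diagram $\{(i,j):1\leq j\leq\lambda_i\}$. We write $\lambda'$ for the conjugate partition, $m_k=m_k(\lambda)$ for the number of parts equal to $k$, and $|\lambda|=\sum_k km_k$. The partition with the single part $k$ is denoted $[k]$. Sums and differences of partitions are sums and differences of their multisets of parts.

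For partitions of the same integer, $\lambda\preceq\mu$ means that $\lambda_1+\dots+\lambda_i\leq\mu_1+\dots+\mu_i$ for all $i$. Conjugation reverses this order \cite[I.(1.11)]{Mac}. For integers $x\geq0$, let
\begin{align*}
F_\lambda(x)=\sum_k m_k(k-x)^+=|\lambda|-(\lambda'_1+\dots+\lambda'_x).
\end{align*}
Then, for $|\lambda|=|\mu|$,
\begin{align}\label{e:order}
\lambda\preceq\mu\iff F_\lambda\leq F_\mu\iff F_{\lambda'}\geq F_{\mu'}.
\end{align}
We also have $F_{\lambda+\mu}=F_\lambda+F_\mu$ and
\begin{align}\label{e:second}
F_\lambda(x+1)-2F_\lambda(x)+F_\lambda(x-1)=m_x(\lambda),\qquad x\geq1.
\end{align}

An antichain is a set of pairwise incomparable partitions. Let $W_k(n)$ be the largest size of a union of $k$ antichains in $\cP_n$, so that $W_1(n)$ is the width. Let $s_0=\log2$,
\begin{align}\label{e:sigma}
\sigma^2=2\int_0^{s_0}\frac{s(s_0-s)(2s_0-s)}{e^s-1}\rd s-\frac{s_0^4}2=0.3850\ldots,
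\end{align}
and
\begin{align*}
L=\frac{\sqrt{6n}}{\pi},\qquad S=\sigma L^{5/2}.
\end{align*}
Throughout, $Z$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$. Limits are taken as $n\to\infty$. The constants $c,C>0$ do not depend on $n$ and may change from line to line.

\begin{theorem}\label{t:width}
The width of $\cP_n$ satisfies
\begin{align*}
W_1(n)\sim\frac{p(n)}{\sqrt{2\pi}\,S}=C_*\frac{p(n)}{n^{5/4}},
\qquad C_*=\frac{(\pi^2/6)^{5/4}}{\sigma\sqrt{2\pi}}=1.1977\ldots.
\end{align*}
\end{theorem}

\begin{theorem}\label{t:unions}
(i) Uniformly in $k\geq1$,
\begin{align*}
W_k(n)=(1+o(1))\,p(n)\,\P\big(|Z|\leq k/(2S)\big).
\end{align*}

(ii) If $j=j(n)$ and $jS/p(n)\to\theta\in(0,\infty)$, then the largest union of $j$ chains in $\cP_n$ has
\begin{align*}
(1+o(1))\,p(n)\int_\R\min(\varphi(x),\theta)\rd x
\end{align*}
elements.
\end{theorem}

Both theorems are proved in Section \ref{s:width}.

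Next we describe the antichains that attain the bound. Let $D=\lceil s_0L+L^{2/3}\rceil$ and
\begin{align}
f(\lambda)&=\sum_{(i,j)\in\lambda}\big(\min(j,D)-\min(i,D)\big),\label{e:f}\\
\cL_q&=\{\lambda\in\cP_n:\ (D,D)\notin\lambda,\ f(\lambda)=q\},\qquad q\in\mathbb Z.\notag
\end{align}
For $\cA\subset\cP_n$, let $U(\cA)$ be the set of all $\mu$ such that $\lambda\preceq\mu$ for some $\lambda\in\cA$.

\begin{theorem}\label{t:loc}
(i) Every $\cL_q$ is an antichain, and $\max_q|\cL_q|\sim W_1(n)$.

(ii) If $\cA_n\subset\cP_n$ are antichains with $|\cA_n|\sim W_1(n)$, then the symmetric difference of $U(\cA_n)$ and $\{\lambda\in\cP_n:f(\lambda)>0\}$ has $o(p(n))$ elements.
\end{theorem}

This theorem is proved in Section \ref{s:loc}.

\begin{remark}
(i) By the Hardy--Ramanujan formula, Theorem \ref{t:width} can be written as
\begin{align*}
W_1(n)\sim\frac{C_*}{4\sqrt3}\,n^{-9/4}e^{\pi\sqrt{2n/3}}.
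\end{align*}

(ii) The number $\log 2$ has the following interpretation. The density of the gas at height $sL$ is $1/(e^s-1)$, and it equals $1$ at $s=s_0$. Where the density exceeds $1$, the slowest way to climb in the order is to move boxes one column at a time. Where it is less than $1$, the slowest way is to move them one row at a time. The statistic $f$ counts columns in the first region and rows in the second.
\end{remark}

\section{Local central limit theorem}\label{s:llt}

Let
\begin{align*}
\rho(s)=\frac1{e^s-1},\qquad w(s)=-\rho'(s)=\rho(s)(1+\rho(s)),\qquad
\|\gamma\|^2=\int_0^\infty\gamma^2w\rd s .
\end{align*}
Under $\P$, let $m_1,m_2,\dots$ be independent, with $\P(m_k=j)=(1-e^{-k/L})e^{-jk/L}$ for $j\geq0$. Then $m_k$ has mean $\rho_k=\rho(k/L)$ and variance $w_k=w(k/L)$. We put $\xi_k=m_k-\rho_k$. Almost surely the $m_k$ define a partition $\lambda$, and its probability is proportional to $e^{-|\lambda|/L}$. Hence $\P_n=\P(\,\cdot\mid|\lambda|=n)$ is the uniform distribution on $\cP_n$. The corresponding expectations are $\E$ and $\E_n$.

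For $q\geq2$ we have $\E m_k^q\leq C_q\max(\rho_k,\rho_k^q)$, and so
\begin{align}\label{e:mom}
\E|\xi_k|^q\leq C_q(w_k+w_k^{q/2}).
\end{align}

A \emph{linear statistic with profile} $\gamma$ is a sequence, indexed by $n$, of random variables
\begin{align*}
X=L^{-1/2}\sum_k\gamma_k\xi_k,
\end{align*}
where the real numbers $\gamma_k$ may depend on $n$ and satisfy
\begin{align}\label{e:profile}
|\gamma_k|\leq Ck/L,\qquad \gamma_{\lceil sL\rceil}\to\gamma(s)\ \text{ for }s>0,\qquad
\int_0^\infty s\gamma(s)w(s)\rd s=0.
\end{align}
The next lemma is of a standard type. We prove it in the form that we need.

\begin{lemma}\label{l:llt}
(i) $L^{3/2}\P(|\lambda|=n)$ converges to a positive constant.

(ii) Under $\P_n$, a linear statistic with profile $\gamma$ converges in law to $\|\gamma\|Z$.

(iii) For every $s_2>0$ there is $C$ such that $\E_n\Psi\leq C\,\E\Psi$ for large $n$ and all nonnegative functions $\Psi$ of $(m_k)_{k\leq s_2L}$.
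\end{lemma}

\begin{proof}
The functions $s\rho(s)$ and $s^2w(s)$ are bounded and decreasing, with integrals $\pi^2/6$ and $\pi^2/3$. In particular $\E|\lambda|=n+O(L)$. Let $X$ be a linear statistic with profile $\gamma$, and let $H=L^{-3/2}(|\lambda|-n)$. By \eqref{e:profile} and dominated convergence, the covariance matrix of $(H,X)$ tends to the diagonal matrix with entries $\pi^2/3$ and $\|\gamma\|^2$. By \eqref{e:mom},
\begin{align*}
L^{-2}\sum_k(k/L)^4\,\E\xi_k^4=O(1/L).
\end{align*}
So Lyapunov's theorem gives, for real $u$ and $t$,
\begin{align}\label{e:clt}
\E e^{iuH+itX}\to\exp\big(-\pi^2u^2/6-t^2\|\gamma\|^2/2\big).
\end{align}

Let $J$ be the set of integers in $(s_2L,(s_2+1)L]$. For $k\in J$ and real $\theta$,
\begin{align}\label{e:one}
|\E e^{i\theta m_k}|=\big(1+4w_k\sin^2(\theta/2)\big)^{-1/2}\leq e^{-c\sin^2(\theta/2)}.
\end{align}
For $0<|\theta|\leq\pi$ and large $n$,
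\begin{align}\label{e:dir}
\sum_{k\in J}\sin^2(k\theta/2)\geq\frac12\left(|J|-\left|\frac{\sin(|J|\theta/2)}{\sin(\theta/2)}\right|\right)
\geq c\min(L,L^3\theta^2).
\end{align}
We use independence, \eqref{e:one}, \eqref{e:dir} and the inequality $\sin^2(x+y)\geq\frac12\sin^2x-y^2$. For fixed $t$ and $|u|\leq\pi L^{3/2}$, they yield
\begin{align*}
|\E e^{iuH+itX}|\leq C_te^{-c\min(L,u^2)}\leq C_te^{-c\min((|u|/\pi)^{2/3},\,u^2)}.
\end{align*}
The last function is integrable in $u$. By Fourier inversion, \eqref{e:clt} and dominated convergence,
\begin{align*}
L^{3/2}\,\E\big[e^{itX};|\lambda|=n\big]=\frac1{2\pi}\int_{|u|\leq\pi L^{3/2}}\E e^{iuH+itX}\rd u
\to\sqrt{\frac{3}{2\pi^3}}\,e^{-t^2\|\gamma\|^2/2}.
\end{align*}
The case $t=0$ is (i), and division by it gives (ii).

Let $T=\sum_{k>s_2L}km_k$. Fourier inversion and \eqref{e:one}--\eqref{e:dir} give $\max_j\P(T=j)\leq CL^{-3/2}$. Since $T$ is independent of $(m_k)_{k\leq s_2L}$, we obtain $\E[\Psi;|\lambda|=n]\leq CL^{-3/2}\E\Psi$. This and (i) imply (iii).
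\end{proof}

\section{Volume of level sets}\label{s:level}

\begin{lemma}\label{l:anti}
Every $\cL_q$ is an antichain.
\end{lemma}

\begin{proof}
Since $F_\lambda(x)$ counts the boxes $(i,j)\in\lambda$ with $j>x$,
\begin{align*}
f(\lambda)=\sum_{x=0}^{D-1}\big(F_\lambda(x)-F_{\lambda'}(x)\big).
\end{align*}
Suppose that $\lambda,\mu\in\cL_q$ and $\lambda\preceq\mu$. By \eqref{e:order}, $F_\lambda=F_\mu$ and $F_{\lambda'}=F_{\mu'}$ on $\{0,\dots,D-1\}$. So $\lambda$ and $\mu$ have the same first $D-1$ columns and the same first $D-1$ rows. These contain all the boxes, because neither diagram contains $(D,D)$. Hence $\lambda=\mu$.
\end{proof}

Let $Y(s)=\int_s^\infty\rho(u)\rd u=-\log(1-e^{-s})$. This function is a decreasing involution of $(0,\infty)$ with fixed point $s_0$. Let
\begin{align*}
g(s)=\int_0^s\big(\min(u,s_0)-\min(Y(u),s_0)\big)\rd u.
\end{align*}
Then $g'(s)=s-s_0$ for $s\leq s_0$, and $g'(s)=s_0-Y(s)$ for $s\geq s_0$. Therefore
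\begin{align}\label{e:g}
g''=\min(1,\rho),\qquad |g(s)|\leq s_0s,\qquad g'(Y(s))=-g'(s).
\end{align}

\begin{lemma}\label{l:g}
We have $\int_0^\infty sg(s)w(s)\rd s=0$ and $\|g\|=\sigma$.
\end{lemma}

\begin{proof}
By Fubini's theorem, the first integral equals $\int_0^\infty g'(u)(u\rho(u)+Y(u))\rd u$. The substitution $y=Y(u)$ and \eqref{e:g} turn $\int g'(u)u\rho(u)\rd u$ into $-\int g'(y)Y(y)\rd y$. This proves the first claim.

Integration by parts gives $\|g\|^2=\int_0^\infty2gg'\rho\rd s$. The contribution of $(0,s_0)$ is the integral in \eqref{e:sigma}; call it $I_0$. The derivative of $g(Y(y))$ on $(0,s_0)$ is $-(s_0-y)\rho(y)$. So the contribution of $(s_0,\infty)$ is
\begin{align*}
\int_0^{s_0}2(s_0-y)g(Y(y))\rd y=\Big[y(2s_0-y)g(Y(y))\Big]_0^{s_0}+I_0=-\frac{s_0^4}2+I_0.
\end{align*}
The two contributions add up to $\sigma^2$.
\end{proof}

\begin{proposition}\label{p:f}
We have $\P_n((D,D)\in\lambda)\to0$. There is a linear statistic $X_g$ with profile $g$ such that $L^{-5/2}f-X_g\to0$ in $\P_n$-probability. In particular, $f/S$ converges in law to $Z$ under $\P_n$.
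\end{proposition}

\begin{proof}
By Lemma \ref{l:llt} (i), events of $\P$-probability $o(L^{-3/2})$ may be ignored. Let $N_x=\lambda'_x=\sum_{k\geq x}m_k$, and let $\bar N_x$ and $V_x$ be its mean and variance under $\P$. Rosenthal's inequality \cite{Ros} says that $\E|\sum\xi_k|^q\leq C_q\big(\sum\E|\xi_k|^q+(\sum\E\xi_k^2)^{q/2}\big)$ for independent centered variables and $q\geq2$. With \eqref{e:mom} it gives
\begin{align}\label{e:ros}
\E|N_x-\bar N_x|^q\leq C_q(V_x+V_x^{q/2}).
\end{align}
We have $\bar N_D\leq LY((D-1)/L)\leq s_0L$ and $V_D=O(L)$. Taking $q=10$, we obtain $\P(N_D\geq D)=O(L^{-5/3})$. This proves the first claim.

Let $G(y)=\int_0^y\min(u,D)\rd u$. For an integer $k\geq 0$ we have $\sum_{j\leq k}\min(j,D)=G(k)+\frac12\min(k,D)$. Hence, on $\cP_n$,
\begin{align*}
f=\sum_km_kG(k)-\sum_{x\geq1}G(N_x)+O(L^2).
\end{align*}
We expand $G(N_x)$ around $\bar N_x$. Since $G'$ is $1$-Lipschitz,
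\begin{align*}
f=c_n+L^{5/2}X_g+O(L^2+Q),\qquad Q=\sum_{x\geq1}(N_x-\bar N_x)^2,
\end{align*}
where $c_n$ is not random and $X_g$ has the coefficients
\begin{align*}
\gamma_k=L^{-2}\Big(G(k)-\sum_{x\leq k}\min(\bar N_x,D)\Big).
\end{align*}
Clearly $|\gamma_k|\leq kD/L^2$. Since $\bar N_{\lceil uL\rceil}/L\to Y(u)$, bounded convergence gives $\gamma_{\lceil sL\rceil}\to g(s)$. By Lemma \ref{l:g}, $X_g$ is a linear statistic with profile $g$.

We have $\sum_xV_x=\sum_kkw_k=O(L^2\log L)$. For large $n$, $V_x\geq1$ if $x\leq L$, and $V_x\leq CLe^{-x/L}$ if $x>L$. Minkowski's inequality and \eqref{e:ros} with $q=16$ now give
\begin{align*}
(\E Q^8)^{1/8}\leq C\sum_x(V_x^{1/8}+V_x)=O(L^2\log L).
\end{align*}
Thus $\P(Q>L^{9/4})=O(L^{-2}\log^8L)$, and $L^{-5/2}(f-c_n)-X_g\to0$ in $\P_n$-probability. By Lemmas \ref{l:llt} (ii) and \ref{l:g}, $(f-c_n)/S$ converges in law to $Z$. Finally, $f(\lambda')=-f(\lambda)$, so $0$ is a median of $f$. This forces $c_n=o(S)$.
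\end{proof}

\section{Chains in a window}\label{s:window}

\begin{lemma}\label{l:sand}
Let $\alpha\preceq\beta$, and let $J$ be a finite interval of positive integers outside of which $F_\alpha=F_\beta$. Let $r\geq1$ be an integer. Suppose that $\sum_{x\in I}m_x(\beta)\geq|I|$ for every interval $I\subset J$ with $|I|\geq r$. Then there is a chain between $\alpha$ and $\beta$ with at least
\begin{align*}
\sum_x\big(F_\beta(x)-F_\alpha(x)\big)-r^2|J|
\end{align*}
elements.
\end{lemma}

\begin{proof}
Start from $\mu=\alpha$. As long as there is $x$ with $F_\mu(x)<F_\beta(x)$ and $m_x(\mu)\geq2$, replace two parts $x$ by the parts $x-1$ and $x+1$, discarding a zero part. This increases $F_\mu(x)$ by $1$ and leaves the other values of $F_\mu$ unchanged. Let $\mu$ be the partition at which the procedure stops, and let $H=F_\beta-F_\mu\geq0$. The number of steps is $\sum_x(F_\beta-F_\alpha-H)(x)$, and $H=0$ outside $J$. So it is enough to show that $H\leq r^2$.

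Suppose that $H$ has a positive maximum at $x$. Let $x_1$ be the first zero of $H$ to the right of $x$. For $x\leq y<x_1$ we have $y\in J$ and $m_y(\mu)\leq1$. Since $H(x)\geq H(x-1)$, formula \eqref{e:second} gives
\begin{align*}
H(y+1)-H(y)\geq\sum_{i=x}^y\big(m_i(\beta)-1\big),\qquad x\leq y<x_1.
\end{align*}
The right hand side is at least $-(y-x+1)$, and it is nonnegative if $y-x+1\geq r$. Summing over $y$, we get $H(x)\leq1+2+\dots+(r-1)\leq r^2$.
\end{proof}

Fix an integer $r\geq2$, and let $K=r^3$ and $R=r^4$. The sets $\{tR+1,\dots,(t+1)R\}$, $t=0,1,\dots$, will be called \emph{windows}. For a window $B$, let $\lambda|_B$ consist of the parts of $\lambda$ that lie in $B$.

Raising a part from $z$ to $z+K$ adds to $F$ the function
\begin{align*}
e_z(x)=(z+K-x)^+-(z-x)^+ .
\end{align*}
For $z_1<z_2$, the difference $T=e_{z_2}-e_{z_1}$ satisfies
\begin{align}\label{e:T}
\begin{gathered}
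T\geq0,\qquad \sum_xT(x)=K(z_2-z_1),\\
T=0\ \text{ outside }(z_1,z_2+K),\qquad T=K\ \text{ on }[z_1+K,z_2].
\end{gathered}
\end{align}

Let $\omega$ be a partition with all parts in a window $B$. Let $z_1$ and $z_2$ be the smallest and the largest of its parts $z$ with $z+K\in B$, and put
\begin{align}\label{e:ab}
\alpha=\omega-[z_1]+[z_1+K],\qquad\beta=\omega-[z_2]+[z_2+K].
\end{align}
Then $\alpha\preceq\beta$. We choose once and for all a longest chain $\Gamma_B(\omega)$ between $\alpha$ and $\beta$. If there is no such part $z$, we let $\Gamma_B(\omega)$ be empty. Every $\tilde\omega\in\Gamma_B(\omega)$ is a partition of $|\omega|+K$, and
\begin{align}\label{e:sandwich}
F_\omega+e_{z_1}\leq F_{\tilde\omega}\leq F_\omega+e_{z_2}.
\end{align}
The two bounds agree for $x\leq z_1$ and for $x\geq z_2+K$. By \eqref{e:second}, all parts of $\tilde\omega$ lie in $B$. Since the number of parts is $F(0)-F(1)$, the partitions $\tilde\omega$ and $\omega$ have equally many parts.

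\begin{proposition}\label{p:window}
Let $0<s_1<s_2$ and $0<\delta<s_0$. There is $r$ such that, for large $n$, the following holds. If $B\subset[s_1L,s_2L]$ is a window with smallest element $sL$, and $|s-s_0|\geq\delta$, then
\begin{align*}
\E\,|\Gamma_B(\lambda|_B)|\geq(1-\delta)KR\min(1,\rho(s)).
\end{align*}
\end{proposition}

\begin{proof}
Choose $\eta\in(0,\delta/2)$ such that
\begin{align*}
(1-2\eta)\rho(s_0-\delta)>1>(1+2\eta)\rho(s_0+\delta).
\end{align*}
Write $\rho=\rho(s)$ and $\omega=\lambda|_B$. Call $\omega$ regular if every interval $I\subset B$ with $|I|\geq r$ contains between $(1-\eta)\rho|I|$ and $(1+\eta)\rho|I|$ parts. For fixed $r$, we have $\rho_k/\rho\to1$ uniformly in $B$ and $k\in B$. By Chernoff's bound, for large $n$, $\omega$ is regular with probability at least $1-2R^2e^{-cr}$. Here and below the constants depend only on $\eta,s_1,s_2$.

Suppose that $\omega$ is regular and $r$ is large. Any $r$ consecutive points of $B$ contain a part, so $z_2-z_1\geq R-K-2r$. Each of the partitions $\alpha$ and $\beta$ in \eqref{e:ab} has between $(1-2\eta)\rho|I|$ and $(1+2\eta)\rho|I|$ parts in every interval $I\subset B$ with $|I|\geq r$. Moreover $F_\beta-F_\alpha=T$, with $T$ as in \eqref{e:T}.

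\medskip
{\it Case 1}: $s\leq s_0-\delta$. Lemma \ref{l:sand} applies with $J=B$ and gives
\begin{align*}
|\Gamma_B(\omega)|\geq K(R-K-2r)-r^2R=(1-O(1/r))KR.
\end{align*}

\medskip
{\it Case 2}: $s\geq s_0+\delta$. Let $k$ be the common number of parts of $\alpha$ and $\beta$. Then $k\leq R$. We will apply Lemma \ref{l:sand} to $\beta'\preceq\alpha'$ and $J=\{1,\dots,k-1\}$. Since $F_{\alpha'}(i)=\alpha_{i+1}+\alpha_{i+2}+\cdots$, and similarly for $\beta$, the functions $F_{\alpha'}$ and $F_{\beta'}$ agree outside $J$.

The sum of $m_x(\alpha')$ over $\{i,\dots,i+j-1\}\subset J$ is $\alpha_i-\alpha_{i+j}$. If it is less than $j$, then some $j$ consecutive points of $B$ contain $j+1$ parts of $\alpha$. This is impossible for $j\geq r$, because $(1+2\eta)\rho<1$. So the lemma applies.

To evaluate its bound, note that
\begin{align*}
\sum_{i\geq1}F_{\alpha'}(i)=\sum_j(j-1)\alpha_j=\sum_{i<j}\min(\alpha_i,\alpha_j),
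\end{align*}
and similarly for $\beta$. With $\omega_0=\omega-[z_1]-[z_2]$, we have
\begin{align*}
\alpha=\omega_0+[z_1+K]+[z_2],\qquad\beta=\omega_0+[z_1]+[z_2+K].
\end{align*}
We compare the two sums over pairs, using $\min(z,x)=z-(z-x)^+$. The result is
\begin{align*}
\sum_i\big(F_{\alpha'}(i)-F_{\beta'}(i)\big)=\sum_xm_x(\omega_0)T(x)+\min(z_1+K,z_2)-z_1 .
\end{align*}
By \eqref{e:T}, this is at least $K$ times the number of parts of $\omega$ in $[z_1+K,z_2-1]$. After conjugating the chain given by Lemma \ref{l:sand}, we obtain
\begin{align*}
|\Gamma_B(\omega)|\geq(1-\eta)\rho K(R-2K-2r)-r^2R=(1-\eta-O(1/r))\rho KR.
\end{align*}

In both cases the proposition follows by taking $r$ large.
\end{proof}

\section{Collisions}\label{s:coll}

A \emph{test function} is a nonnegative $v\in C^\infty(\R)$, not identically zero, with compact support in $(0,\infty)$. Let
\begin{align*}
M(v)=\int_0^\infty v(s)\min(1,\rho(s))\rd s.
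\end{align*}
The goal of this section is the following estimate.

\begin{proposition}\label{p:flow}
For every test function $v$ there is a linear statistic $X$ with profile $v''/w$ such that $\E_nX^2=O(1)$ and
\begin{align*}
M(v)L^{5/2}\,\P_n(\cA)\leq\E_n[X;U(\cA)]+o(1),
\end{align*}
uniformly over all antichains $\cA\subset\cP_n$.
\end{proposition}

Fix $v$, and fix $0<s_1<s_2$ such that $(s_1,s_2)$ contains its support. Let
\begin{align*}
\ell=\lfloor L^{9/10}\rfloor,\qquad\Lambda=\sum_{u,h=1}^\ell h(u+h).
\end{align*}
Note that $\Lambda$ is of order $\ell^4$. A \emph{collision} is a triple of integers $\kappa=(a,u,h)$ with $v(a/L)>0$ and $1\leq u,h\leq\ell$. We write
\begin{align*}
b=a+u,\qquad\ha=a-h,\qquad\hb=b+h.
\end{align*}
For large $n$, the four heights $\ha<a<b<\hb$ lie in $[s_1L,s_2L]$. If $\lambda$ has parts $a$ and $b$, the collision turns it into
\begin{align*}
\lambda^\kappa=\lambda-[a]-[b]+[\ha]+[\hb].
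\end{align*}
The size is conserved, and $\lambda\preceq\lambda^\kappa$ by \eqref{e:order} and the convexity of $k\mapsto(k-x)^+$. We give the pair $(\lambda,\kappa)$ the weight
\begin{align*}
\nu(\lambda,\kappa)=v(a/L)\,\frac{m_am_b(1+m_\ha)(1+m_\hb)}{\rho_a\rho_b(1+\rho_\ha)(1+\rho_\hb)},
\end{align*}
which vanishes when $\lambda^\kappa$ is undefined. For a partition $\mu$ of any size, let
\begin{align*}
\Out(\mu)=\sum_\kappa\nu(\mu,\kappa),\qquad\In(\mu)=\sum_{(\lambda,\kappa):\,\lambda^\kappa=\mu}\nu(\lambda,\kappa).
\end{align*}

\begin{lemma}\label{l:div}
We have $\In-\Out=\Lambda L^{-3/2}(X+\widetilde X)$, where $X$ is a linear statistic with profile $v''/w$, $\E_nX^2=O(1)$, and $\E_n\widetilde X^2\to0$.
\end{lemma}

\begin{proof}
Since $(1+\rho_k)/\rho_k=e^{k/L}$ and $a+b=\ha+\hb$, the denominator of $\nu$ is also equal to $(1+\rho_a)(1+\rho_b)\rho_\ha\rho_\hb$. Therefore
\begin{align*}
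\In-\Out=\sum_\kappa v(a/L)\left(
\frac{(1+m_a)(1+m_b)m_\ha m_\hb}{(1+\rho_a)(1+\rho_b)\rho_\ha\rho_\hb}
-\frac{m_am_b(1+m_\ha)(1+m_\hb)}{\rho_a\rho_b(1+\rho_\ha)(1+\rho_\hb)}\right).
\end{align*}
Substitute $m_k=\rho_k+\xi_k$ and expand. The constant terms cancel. Since $1/\rho_k-1/(1+\rho_k)=1/w_k$, the linear terms add up to
\begin{align*}
\sum_\kappa v(a/L)\left(\frac{\xi_\ha}{w_\ha}+\frac{\xi_\hb}{w_\hb}-\frac{\xi_a}{w_a}-\frac{\xi_b}{w_b}\right).
\end{align*}
The coefficient of $\xi_k/w_k$ is zero for $k\notin[s_1L,s_2L]$. By Taylor's formula, it equals
\begin{align*}
\sum_{u,h=1}^\ell\left(v\Big(\frac{k+h}L\Big)+v\Big(\frac{k-u-h}L\Big)-v\Big(\frac kL\Big)-v\Big(\frac{k-u}L\Big)\right)
=\frac\Lambda{L^2}\Big(v''(k/L)+O(\ell/L)\Big).
\end{align*}
As $\int sv''(s)\rd s=0$, the linear terms have the form $\Lambda L^{-3/2}X$, where $X$ is a linear statistic with profile $v''/w$. Clearly $\E X^2=O(1)$.

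There remain $O(L\ell^2)$ terms. Each is a bounded coefficient times a product of two, three or four distinct variables $\xi_k$. Different products are orthogonal under $\P$ and have bounded second moments. A given product arises from $O(\ell)$ collisions, since prescribing two of the four heights leaves $O(\ell)$ choices for $\kappa$. So the sum of the remaining terms has second moment $O(L\ell^3)$, and
\begin{align*}
\E\widetilde X^2=O(L^4\ell^3/\Lambda^2)=O(L^4\ell^{-5})=O(L^{-1/2}).
\end{align*}
Lemma \ref{l:llt} (iii) transfers both second moment bounds to $\P_n$.
\end{proof}

We will now subdivide the collisions. Fix $r$, and let $K$, $R$ and the windows be as in Section \ref{s:window}. A \emph{cell} of $\kappa$ is a pair $(y,B)$ such that $y\in\{0,K,2K,\dots\}$, $y+K\leq h$, and $B$ is a window that lies in the open interval $(a-y,b+y)$ and contains neither $a$ nor $b$. For each $y$ there are $(u+2y)/R+O(1)$ such windows. So the number of cells of $\kappa$ is
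\begin{align}\label{e:cells}
\frac{h(u+h)}{KR}+O(\ell).
\end{align}

Suppose that $\nu(\lambda,\kappa)>0$ and that $(y,B)$ is a cell of $\kappa$. Let
\begin{align*}
\lambda^{y,-}&=\lambda-[a]-[b]+[a-y-K]+[b+y],\\
\Gamma(\lambda,\kappa,y,B)&=\big\{\lambda^{y,-}-\lambda|_B+\tilde\omega:\ \tilde\omega\in\Gamma_B(\lambda|_B)\big\}.
\end{align*}
This makes sense because $\lambda^{y,-}|_B=\lambda|_B$, and it defines a set of partitions of $|\lambda|$. In these states the lower particle has released $K$ units of energy, which are passing through $B$ on their way to the upper particle.

\begin{lemma}\label{l:chain}
For fixed $\lambda$ and $\kappa$, the sets $\Gamma(\lambda,\kappa,y,B)$ are disjoint. Their union $\Gamma(\lambda,\kappa)$ is a chain, and $\lambda\prec\mu\preceq\lambda^\kappa$ for all $\mu\in\Gamma(\lambda,\kappa)$.
\end{lemma}

\begin{proof}
The partitions $\lambda^y=\lambda-[a]-[b]+[a-y]+[b+y]$ increase from $\lambda$ to $\lambda^\kappa$ as $y$ goes from $0$ to $h$. For a cell $(y,B)$,
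\begin{align*}
F_{\lambda^y}=F_{\lambda^{y,-}}+e_{a-y-K},\qquad F_{\lambda^{y+K}}=F_{\lambda^{y,-}}+e_{b+y}.
\end{align*}
The set $\Gamma(\lambda,\kappa,y,B)$ is a chain, because $F$ is additive. By \eqref{e:sandwich}, its elements $\mu$ satisfy
\begin{align*}
F_{\lambda^{y,-}}+e_{\min B}\leq F_\mu\leq F_{\lambda^{y,-}}+e_{\max B}.
\end{align*}
By \eqref{e:T}, the functions $e_z$ are distinct and increase with $z$. So these elements lie strictly between $\lambda^y$ and $\lambda^{y+K}$. They also lie strictly below the elements that come from the same $y$ and a higher window. The lemma follows.
\end{proof}

The total weight of the chains through $\mu$ is
\begin{align*}
\Occ(\mu)=\sum_{\lambda,\kappa}\nu(\lambda,\kappa)\,\bone\{\mu\in\Gamma(\lambda,\kappa)\}.
\end{align*}

\begin{lemma}\label{l:occ}
For every $\eps>0$ one can choose $r$ so that
\begin{align*}
\P_n\big(\Occ<(1-2\eps)M(v)\Lambda L\big)=O(L^{-3}).
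\end{align*}
\end{lemma}

\begin{proof}
Let $\iota=(\kappa,y,B)$ range over collisions and their cells. By Lemma \ref{l:chain}, $\Occ=\sum_\iota O_\iota$, where
\begin{align*}
O_\iota(\mu)=\sum_\lambda\nu(\lambda,\kappa)\,\bone\{\mu\in\Gamma(\lambda,\kappa,y,B)\}.
\end{align*}

\medskip
{\it Step 1}. We estimate the mean. Partitions of the same size have the same probability under $\P$, and none of $\ha,a,b,\hb$ lies in $B$. Hence
\begin{align*}
\E O_\iota=\E\big[\nu(\lambda,\kappa)\,|\Gamma_B(\lambda|_B)|\big]=v(a/L)\,\E\,|\Gamma_B(\lambda|_B)|.
\end{align*}
Take a small $\delta>0$ and choose $r$ by Proposition \ref{p:window}. The windows in the cells of $\kappa$ are within distance $O(\ell)=o(L)$ of $a$. We use \eqref{e:cells} and sum over $u$, $h$ and $a$. The error in \eqref{e:cells} contributes $O(L\ell^3)=o(\Lambda L)$, so
\begin{align*}
\liminf_{n\to\infty}\frac{\E\Occ}{\Lambda L}\geq(1-\delta)\int_{|s-s_0|\geq2\delta}v(s)\min(1,\rho(s))\rd s.
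\end{align*}
We fix $\delta$, and with it $r$, so that $\E\Occ\geq(1-\eps)M(v)\Lambda L$ for large $n$. From now on constants may depend on $r$.

\medskip
{\it Step 2}. We show that $O_\iota$ depends on boundedly many variables. Suppose that $\mu\in\Gamma(\lambda,\kappa,y,B)$. Outside $B$, the partition $\lambda$ must agree with
\begin{align*}
\mu+[a]+[b]-[a-y-K]-[b+y],
\end{align*}
and this determines $\nu(\lambda,\kappa)$. The only condition on $\omega=\lambda|_B$ is that $\mu|_B\in\Gamma_B(\omega)$. It follows that $O_\iota(\mu)$ is a function of the variables $m_k(\mu)$ with $k$ in
\begin{align*}
A_\iota=B\cup\{\ha,\ a,\ b,\ \hb,\ a-y-K,\ b+y\}\subset[s_1L,s_2L].
\end{align*}
Let $N=\sum_{k\in A_\iota}m_k(\mu)$. Since $\omega$ has as many parts as $\mu|_B$, there are at most $(1+N)^R$ choices for $\omega$. Thus $0\leq O_\iota\leq C(1+N)^{R+4}$. In particular, $\E O_\iota^6$ is bounded uniformly in $\iota$ and $n$.

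\medskip
{\it Step 3}. There are $O(L\ell^4)$ indices $\iota$. We claim that a given $k$ belongs to $O(\ell^4)$ of the sets $A_\iota$. There are $O(\ell^3)$ choices for $(u,h,y)$. If $k$ is one of the six listed points, this leaves $O(1)$ choices for $a$ and $O(\ell)$ for $B$. If $k\in B$, it leaves one choice for $B$ and $O(\ell)$ for $a$. This proves the claim. Since $|A_\iota|\leq R+6$, each $A_\iota$ meets $O(\ell^4)$ others.

Expand $\E(\Occ-\E\Occ)^6$ as a sum over sextuples of indices. Join two entries of a sextuple if their sets $A_\iota$ intersect. By independence, a term vanishes if some entry is isolated. The other sextuples have at most three connected components, so their number is $O((L\ell^4)^3(\ell^4)^3)$. Each term is bounded, by Step 2 and H\"older's inequality. Hence
\begin{align*}
\P\big(|\Occ-\E\Occ|>\eps M(v)\Lambda L\big)\leq\frac{CL^3\ell^{24}}{(\Lambda L)^6}=O(L^{-3}).
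\end{align*}
By Lemma \ref{l:llt} (iii), the same bound holds under $\P_n$. Together with Step 1, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:flow}]
Let $\cA\subset\cP_n$ be an antichain and let $U=U(\cA)$. If $\lambda\in\cP_n$ and $\nu(\lambda,\kappa)>0$, then
\begin{align}\label{e:cut}
|\cA\cap\Gamma(\lambda,\kappa)|\leq\bone_U(\lambda^\kappa)-\bone_U(\lambda).
\end{align}
Indeed, the right hand side is nonnegative, and the left hand side is at most $1$ by Lemma \ref{l:chain}. If the chain contains $\mu\in\cA$, then $\lambda^\kappa\in U$. Also $\lambda\notin U$, for otherwise an element of $\cA$ would lie strictly below $\mu$.

We multiply \eqref{e:cut} by $\nu(\lambda,\kappa)/p(n)$ and sum over $\lambda\in\cP_n$ and $\kappa$. This gives
\begin{align*}
\E_n[\Occ;\cA]\leq\E_n[\In-\Out;U].
\end{align*}
By Lemmas \ref{l:div} and \ref{l:occ}, for every $\eps\in(0,1/4)$,
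\begin{align*}
(1-2\eps)M(v)L^{5/2}\big(\P_n(\cA)-O(L^{-3})\big)\leq\E_n[X;U]+\E_n|\widetilde X|.
\end{align*}
The error terms do not depend on $\cA$. The statistic $X$ does not depend on $\eps$, and $\E_n|X|$ is bounded. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Width of the lattice}\label{s:width}

By \eqref{e:g} and integration by parts, every test function satisfies
\begin{align}\label{e:M}
M(v)=\int_0^\infty vg''\rd s=\int_0^\infty\frac{v''}w\,g\,w\rd s.
\end{align}
Proposition \ref{p:flow} is therefore strongest when $v''/w$ is close to $g$. We have to check that this is compatible with the requirement $v\geq0$.

\begin{lemma}\label{l:test}
For every $\delta\in(0,\sigma)$ there is a test function $v$ with $\|v''/w-g\|\leq\delta$. For such $v$, the number $\tau=\|v''/w\|$ satisfies $|\tau-\sigma|\leq\delta$, and $M(v)\geq\sigma(\sigma-\delta)$.
\end{lemma}

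\begin{proof}
Let $v_*(x)=\int_x^\infty(s-x)g(s)w(s)\rd s$, so that $v_*''=gw$. By Lemma \ref{l:g} and dominated convergence, $v_*(0+)=0$. The function $g$ is strictly convex, $g(0)=0$, $g'(0)<0$ and $g(\infty)=\infty$. So, for some $s_*$, it is negative on $(0,s_*)$ and positive on $(s_*,\infty)$. It follows that $v_*$ is positive on $[s_*,\infty)$ and concave on $(0,s_*]$. Hence $v_*\geq0$.

As $x\to0$, we have $1/w=O(x^2)$, and \eqref{e:g} gives
\begin{align*}
v_*''=O(1/x),\qquad v_*'=O(\log(1/x)),\qquad v_*=O(x\log(1/x)).
\end{align*}
As $x\to\infty$, we have $1/w=O(e^x)$, and $v_*,v_*',v_*''$ are $O(xe^{-x})$. For small $\eta>0$, take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[2\eta,1/\eta]$ and to $0$ outside $[\eta,1/\eta+1]$. We can arrange that its $i$-th derivative, $i=1,2$, is $O(\eta^{-i})$ on $[\eta,2\eta]$ and $O(1)$ elsewhere. Then
\begin{align*}
\|(\chi v_*)''/w-g\|^2=\int_0^\infty\frac{((\chi v_*)''-v_*'')^2}w\rd x
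=O\big(\eta\log^2(1/\eta)+\eta^{-2}e^{-1/\eta}\big).
\end{align*}
This tends to $0$ with $\eta$. The function $\chi v_*$ is nonnegative, $C^2$ and compactly supported in $(0,\infty)$. Convolution with a narrow nonnegative mollifier yields the required $v$. The remaining claims follow from $\|g\|=\sigma$, \eqref{e:M} and the Cauchy--Schwarz inequality.
\end{proof}

Let $\psi(q)=\varphi(\Phi^{-1}(q))$ for $0<q<1$, and let $\psi(0)=\psi(1)=0$. This function is continuous, with maximum $1/\sqrt{2\pi}$.

\begin{proposition}\label{p:iso}
Uniformly over all antichains $\cA\subset\cP_n$,
\begin{align*}
S\,\P_n(\cA)\leq\psi\big(\P_n(U(\cA))\big)+o(1).
\end{align*}
\end{proposition}

\begin{proof}
Take $v$ from Lemma \ref{l:test} and $X$ from Proposition \ref{p:flow}. Under $\P_n$, $X$ converges in law to $\tau Z$ and has bounded second moment. So a uniform partition of $n$ can be coupled with $Z$ in such a way that $\E|X-\tau Z|\to0$. Among events of probability $q$, the integral of $Z$ is largest over $\{Z>-\Phi^{-1}(q)\}$, where it equals $\psi(q)$. Hence $\E_n[X;U]\leq\tau\psi(\P_n(U))+o(1)$, uniformly in $U\subset\cP_n$. Proposition \ref{p:flow} now gives
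\begin{align*}
S\,\P_n(\cA)\leq\frac{\sigma+\delta}{\sigma-\delta}\,\psi\big(\P_n(U(\cA))\big)+o(1).
\end{align*}
Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:width} and \ref{t:unions}]
Theorem \ref{t:width} is the case $k=1$ of Theorem \ref{t:unions} (i). To prove (i), we may pass to a subsequence along which $t=k/S$ converges to some $t_0\in[0,\infty]$.

\medskip
{\it Step 1}. We prove the lower bound. Fix $t_1>0$. There are at most $t_1S+1$ antichains $\cL_q$ with $|q|\leq t_1S/2$. By Proposition \ref{p:f}, their total $\P_n$-probability tends to $\P(|Z|\leq t_1/2)$. If $t_0=\infty$, we let $t_1\to\infty$ and obtain $W_k(n)\sim p(n)$, which is (i) in this case. Assume from now on that $t_0<\infty$. For $t_1>t_0$, the $k$ largest sets $\cL_q$ have total probability at least
\begin{align}\label{e:lower}
(1-o(1))\,\frac t{t_1}\,\P(|Z|\leq t_1/2).
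\end{align}
The function $x\mapsto\P(|Z|\leq x/2)/x$ extends to a positive continuous function on $[0,\infty)$. Letting $t_1\downarrow t_0$, we get the lower bound.

\medskip
{\it Step 2}. We prove the upper bound. Let $\mathcal F$ be a union of $k$ antichains. Let $\cA_1$ be the set of its minimal elements, $\cA_2$ the set of minimal elements of the rest, and so on. Since $\mathcal F$ has no chain with $k+1$ elements, it is the disjoint union of $\cA_1,\dots,\cA_k$. Every element of $\cA_{i+1}$ lies strictly above an element of $\cA_i$, so $U(\cA_{i+1})\subset U(\cA_i)\setminus\cA_i$.

Let $a_i=\P_n(\cA_i)$ and $q_i=\P_n(U(\cA_i))$. The intervals $(q_i-a_i,q_i]\subset[0,1]$ are disjoint, and their union $J$ has length $\P_n(\mathcal F)$. Fix $\eps>0$. By Proposition \ref{p:iso}, $a_i=O(1/S)$. The same proposition and the uniform continuity of $\psi$ show that, for large $n$, we have $Sa_i\leq\psi(q)+\eps$ for all $i$ and all $q\in(q_i-a_i,q_i]$. Consequently,
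\begin{align*}
\int_J\frac{\rd q}{\psi(q)+\eps}\leq\frac kS=t.
\end{align*}
Put $\theta_t=\varphi(t/2)$. On $(0,1)$ we have
\begin{align*}
1\leq\frac{\theta_t+\eps}{\psi+\eps}+\Big(1-\frac{\theta_t}\psi\Big)^+.
\end{align*}
We integrate over $J$, extend the integral of the last term to $(0,1)$, and substitute $q=\Phi(x)$ in it. The result is
\begin{align*}
\P_n(\mathcal F)\leq(\theta_t+\eps)t+\int_\R(\varphi(x)-\theta_t)^+\rd x=\P(|Z|\leq t/2)+\eps t.
\end{align*}
For bounded $t$, the ratio $t/\P(|Z|\leq t/2)$ is bounded. Since $\eps$ is arbitrary, (i) follows.

\medskip
{\it Step 3}. We prove (ii). By Greene's theorem \cite{Gre}, in any finite poset the increments in $j$ of the largest size of a union of $j$ chains, and the increments in $k$ of the largest size of a union of $k$ antichains, form conjugate partitions. So the largest union of $j$ chains in $\cP_n$ has $\min_{k\geq0}(jk+p(n)-W_k(n))$ elements, where $W_0(n)=0$. By (i), this number divided by $p(n)$ tends to
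\begin{align*}
\min_{t\geq0}\big(\theta t+\P(|Z|>t/2)\big)=\int_\R\min(\varphi(x),\theta)\rd x,
\end{align*}
as claimed.
\end{proof}

\section{Location of large antichains}\label{s:loc}

\begin{proof}[Proof of Theorem \ref{t:loc}]
Part (i) follows from Lemma \ref{l:anti}, Theorem \ref{t:width} and \eqref{e:lower} with $k=1$.

For (ii), write $U=U(\cA_n)$. Take $\delta$, $v$ and $\tau$ as in Lemma \ref{l:test}, and $X$ as in Proposition \ref{p:flow}. That proposition and Theorem \ref{t:width} give
\begin{align*}
\liminf_{n\to\infty}\E_n[X;U]\geq\frac{M(v)}{\sigma\sqrt{2\pi}}\geq\frac{\sigma-\delta}{\sqrt{2\pi}}.
\end{align*}
On the other hand, $\E_nX^+\to\tau/\sqrt{2\pi}\leq(\sigma+\delta)/\sqrt{2\pi}$. Therefore
\begin{align*}
\limsup_{n\to\infty}\E_n\big[|X|;\,U\triangle\{X>0\}\big]
=\limsup_{n\to\infty}\big(\E_nX^+-\E_n[X;U]\big)\leq\delta.
\end{align*}

The difference $X-X_g$ is a linear statistic with profile $v''/w-g$. By Lemma \ref{l:llt} (ii) and Proposition \ref{p:f}, $X-L^{-5/2}f$ converges in law under $\P_n$ to a centered normal variable with variance at most $\delta^2$. The variables $X$ and $f$ have the same sign whenever $|X|>\sqrt\delta$ and $|X-L^{-5/2}f|<\sqrt\delta$. Using Markov's inequality on the event $\{|X|>\sqrt\delta\}$, we conclude that
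\begin{align*}
\limsup_{n\to\infty}\P_n\big(U\triangle\{f>0\}\big)
\leq\sqrt\delta+\P\big(\tau|Z|\leq\sqrt\delta\big)+\P\big(\delta|Z|\geq\sqrt\delta\big).
\end{align*}
The right hand side tends to $0$ with $\delta$.
\end{proof}

\end{document}
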